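\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\title{Cubes and Their Centers via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ub}{\overline{\dim}_B}
\newcommand{\lb}{\underline{\dim}_B}

\begin{document}

\begin{abstract}
We give a short proof of Thornton's sharp bounds for the packing and box-counting dimensions of a set in $\R^n$ that contains the $k$-skeleton of an axes-parallel cube around each point of a given set. The combinatorial core is one pigeonhole lemma, applied first to the centers and then to the vertices. Neither the Katona--Kruskal Theorem nor entropy is used. Menezes's endpoint bound for lattice cubes is obtained along the way by summing a geometric series. A single construction with binary digits shows that both dimension bounds are attained.
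\end{abstract}

\maketitle

\section{Introduction and Statements of Results}\label{sec:intro}

\subsection{Introduction}

In \cite{T}, Thornton determined how small a set $B\subseteq\R^n$ can be if it contains the $k$-skeleton of an axes-parallel cube around every point of a set $S$. The planar case is due to Keleti, Nagy, and Shmerkin \cite{KNS}. When $S$ has size $s$, the answers are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c}
Notion of size & Least size of $B$\\ \hline
packing dimension & $k+\frac{(n-k)(2n-1)}{2n^2}s$\\
upper or lower box-counting dimension & $\max\{k,(1-\frac{n-k}{2n^2})s\}$\\
cardinality in $\Z^n$, up to constants & $s^{1-(n-k)/(2n^2)}$
\end{tabular}
\end{center}

For the last row, Thornton proved the lower bound with every smaller exponent, and Menezes \cite{M} recently reached the endpoint. Our aim is a simpler proof of the first two rows, which are the main results of \cite{T}. We do not revisit the results of that paper on Hausdorff dimension or on the orthoplex.

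Thornton counts vertices by an induction on $n$, passes to faces by the Katona--Kruskal Theorem, and deals with cubes of different sizes by improving the exponent infinitely many times. The packing bound requires in addition continuous versions of the face count and a product inequality for packing dimension. Menezes shortened the discrete part. That proof uses Shearer's entropy inequality twice, followed by a strong induction on $|S|$ with separate cases for large and small cubes. Olivo and Shmerkin \cite{OS} obtained the box-counting bound for $S$ of full dimension from a maximal inequality, taking Thornton's face count as an input.

We keep the outline of \cite{KNS,T,M}, which is to count vertices, then the planes of the faces, then points. Both of the first two counts come from the Slicing Lemma (Lemma \ref{slice}), whose proof consists of choosing the rarest value of a coordinate. The third count is a direct sum over scales, with no iteration or induction. The packing bound follows from the same finite count by Baire's theorem, with no product inequality. Apart from Baire's theorem, we assume only the basic descriptions of the dimensions in Section \ref{sec:dim}.

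Several ideas are borrowed. Counting midpoints on diagonals, and sorting cubes by dyadic size and position, come from \cite{KNS}. A geometric series over dyadic radii and a greedy choice of planes appear in \cite{OS}. The Slicing Lemma is a partition form of the Loomis--Whitney inequality \cite{LW}. Its method of deleting a sparse line or plane and starting again is that of the proofs of the joints theorem in \cite{KSS,Q}, and for lines the lemma is essentially in Guth's notes \cite{G}. Cancelling the digits of a center with those of its radius is credited in \cite{KNS} to Bodor, M\'esz\'aros, Tomon, and Nagy. The use of shrinking grids for box-counting dimension follows \cite{KNS,T}.

\subsection{Notation}

We fix integers $0\le k<n$ and put
\[
\alpha=\frac{(n-k)(2n-1)}{2n^2},\qquad \beta=\alpha+\frac kn=1-\frac{n-k}{2n^2}.
\]
We write $f\lesssim g$, or $g\gtrsim f$, if $f\le Cg$ for a constant $C$ depending only on $n$. Constants in $O(\cdot)$ may also depend on the fixed parameters of a construction.

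The \emph{cube} of radius $r>0$ around $x\in\R^n$ is $x+[-r,r]^n$. A \emph{$k$-face} of it is obtained by fixing $n-k$ of the coordinates, the $i$th at $x_i+r$ or $x_i-r$, and its \emph{$k$-skeleton} is the union of its $k$-faces. A \emph{$d$-plane} is a subset of $\R^n$ obtained by fixing $n-d$ coordinates. Thus all cubes and planes are parallel to the axes. We say that $B$ \emph{surrounds} $S$ if $B$ contains the $k$-skeleton of a cube around each $x\in S$. We always fix one cube for each center $x$ and call its radius $r(x)$.

\subsection{Main Results}

The first two statements are Theorems 1.1 and 1.2 of \cite{T}.

\begin{thm}\label{int:bounds}
If $B\subseteq\R^n$ surrounds a nonempty set $S\subseteq\R^n$, then
\begin{enumerate}
\item $\dim_P(B)\ge k+\alpha\dim_P(S)$, and
\item $\ub(B)\ge\max\{k,\beta\,\ub(S)\}$ and $\lb(B)\ge\max\{k,\beta\,\lb(S)\}$.
\end{enumerate}
\end{thm}

Equality can occur whatever the dimension of the set of centers:

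\begin{thm}\label{int:con}
Let $s\in[0,n]$. Each of the following holds for some compact sets $B,S\subseteq\R^n$ such that $B$ surrounds $S$:
\begin{enumerate}
\item $\dim_P(S)=s$ and $\dim_P(B)=k+\alpha s$;
\item $\dim_B(S)=s$ and $\dim_B(B)=\max\{k,\beta s\}$.
\end{enumerate}
\end{thm}

The box-counting bound rests on the following discrete bound, first proved in \cite{M}, which contains \cite[Theorem 1.3]{T}.

\begin{thm}\label{int:disc}
Let $B,S\subseteq\Z^n$ be finite. Suppose that around each point of $S$ there is a cube of integer radius such that $B$ contains all lattice points of its $k$-skeleton. Then $|B|\gtrsim|S|^\beta$.
\end{thm}

\subsection{Structure of the Paper}

Section \ref{sec:disc} contains the counting arguments. Section \ref{sec:dim} recalls the dimensions, and Section \ref{sec:estimates} completes the proof of Theorem \ref{int:bounds}. Sections \ref{sec:packcon} and \ref{sec:boxcon} give the examples for Theorem \ref{int:con}.

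\section{Discrete Results}\label{sec:disc}

\begin{lem}[Slicing Lemma]\label{slice}
Let $0\le d\le n$. Every nonempty finite set $X\subseteq\R^n$ can be partitioned into pieces of at most $|X|^{d/n}$ points that lie in distinct $d$-planes.
\end{lem}

\begin{proof}
On a set of $p\ge1$ points of $\R^m$, some coordinate takes at least $p^{1/m}$ values, and the rarest of them is taken at most $p^{(m-1)/m}$ times. Fixing $n-d$ coordinates one after another in this way, we reach a $d$-plane containing at least one and at most $|X|^{d/n}$ points of $X$. Make these points a piece, and repeat with the points that remain.
\end{proof}

We now slice the centers along diagonals, and the vertices along faces.

\begin{lem}[Face Lemma]\label{face}
Let $S\subseteq\R^n$ be finite, with a cube around each of its points. If a finite set $B$ has at least $w$ points on every $k$-face of each of these cubes, then $|B|\gtrsim w|S|^\alpha$.
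\end{lem}

\begin{proof}
Assume that $S$ is nonempty, and let $V$ be the set of vertices of the cubes. The vectors in $\{-1,1\}^n$ span $\R^n$, so some $n$ of them form a basis. Lemma \ref{slice}, applied in this basis with $d=1$, partitions $S$ into pieces $S_L$ on distinct lines $L$, with $|S_L|\le|S|^{1/n}$. Each $x\in S_L$ is the midpoint of two vertices of its cube that lie on $L$, so also $|S_L|\le|V\cap L|^2$. Take the geometric mean of these two bounds and sum. A point lies on at most $n$ of the lines, so
\begin{equation}\label{vertices}
|S|\le\sum_L|V\cap L|\,|S|^{1/(2n)}\le n|V|\,|S|^{1/(2n)}.
\end{equation}

By Lemma \ref{slice} with $d=k$, at least $|V|^{(n-k)/n}$ distinct $k$-planes meet $V$. A $k$-plane through a vertex of a cube contains a $k$-face of that cube, and hence at least $w$ points of $B$. A point lies on only $\binom nk$ of all $k$-planes, so by \eqref{vertices}
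\[
|B|\gtrsim w|V|^{\frac{n-k}{n}}\gtrsim w|S|^{\frac{2n-1}{2n}\cdot\frac{n-k}{n}}=w|S|^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{int:disc}]
For $k=0$ this is the Face Lemma with $w=1$, so let $k\ge1$. Put $\lambda=|S|^{1/n}$ and $\theta=n(1-\beta)>0$, so that $n(1-\alpha)=k+\theta$.

For each $\rho\in\{1,2,4,\dots\}$, tile $\R^n$ by the cells $Q=\rho z+[0,\rho)^n$, $z\in\Z^n$, and let
\[
S_Q=\{x\in S\cap Q:\rho\le r(x)<2\rho\}.
\]
The cubes around the points of $S_Q$ lie in $Q^*=\rho z+[-2\rho,3\rho)^n$ and have at least $\rho^k$ lattice points on each $k$-face. The Face Lemma therefore gives $|S_Q|^\alpha\lesssim\rho^{-k}|B\cap Q^*|$. Since $|S_Q|\le\min\{\rho,\lambda\}^n$, we get
\[
|S_Q|=|S_Q|^\alpha|S_Q|^{1-\alpha}\lesssim|B\cap Q^*|\,\rho^{-k}\min\{\rho,\lambda\}^{k+\theta}.
\]
For a given $\rho$, each point lies in $5^n$ of the sets $Q^*$. Summing over $Q$ and then over the powers of two $\rho$,
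\[
|S|\lesssim|B|\Bigl(\sum_{\rho\le\lambda}\rho^\theta+\lambda^\theta\sum_{\rho>\lambda}(\lambda/\rho)^k\Bigr)\lesssim|B|\lambda^\theta=|B|\,|S|^{1-\beta}.\qedhere
\]
\end{proof}

\section{Dimension Theory Background}\label{sec:dim}

Everything in this section can be found in \cite[Chapter 3]{F}. Let $N_\delta(X)$ be the number of \emph{$\delta$-cells} $\delta z+[0,\delta)^n$, $z\in\Z^n$, that meet $X\subseteq\R^n$. The box-counting dimensions $\ub(X)$ and $\lb(X)$ are the upper and lower limits of $\log N_\delta(X)/\log(1/\delta)$ as $\delta\to0$. They can be computed along $\delta=2^{-m}$, and we regard them as infinite for unbounded sets. Their common value, if they agree, is $\dim_B(X)$.

Packing dimension is given by the formula \cite[Proposition 3.8]{F}
\begin{equation}\label{packing}
\dim_P(X)=\inf\Bigl\{\sup_j\ub(X_j):X\subseteq\bigcup_{j=1}^\infty X_j\Bigr\}.
\end{equation}
Taking closures does not change $\ub$, and its value on a finite union is the largest of its values on the parts. So it is enough in \eqref{packing} to use increasing sequences of compact sets.

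\section{Packing and Box-Counting Estimates}\label{sec:estimates}

Both estimates come from rounding cubes to the lattice. Let $B,S\subseteq\R^n$ be bounded, with a cube around each point of $S$, and let $\delta>0$. Pick one point $x\in S$ from each $\delta$-cell that meets $S$, and replace its cube by its image under the map
\[
h_x\bigl(x+r(x)u\bigr)=\lfloor x/\delta\rfloor+\lceil r(x)/\delta\rceil u,\qquad u\in[-1,1]^n,
\]
where the floor is taken in each coordinate. The rounded cubes have positive integer radii, and their centers form a set $\widetilde S\subseteq\Z^n$. The map $h_x$ sends faces onto faces, expands by a factor of at least $1/\delta$, and satisfies $\|h_x(y)-y/\delta\|_\infty\le2$. So every lattice point of the form $h_x(y)$ with $y\in B$ belongs to
\[
\widetilde B=\{z\in\Z^n:\|z-y/\delta\|_\infty\le2\text{ for some }y\in B\}.
\]
Moreover $|\widetilde S|=N_\delta(S)$ and $|\widetilde B|\le5^nN_\delta(B)$.

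\begin{proof}[Proof of Theorem \ref{int:bounds}, part 2]
Since $B$ contains a $k$-face, $\lb(B)\ge k$. We may assume that $B$ is bounded, and then so is $S$. The sets $\widetilde B,\widetilde S$ satisfy the hypothesis of Theorem \ref{int:disc}, so $N_\delta(B)\gtrsim N_\delta(S)^\beta$ for every $\delta>0$. Now take logarithms, divide by $\log(1/\delta)$, and pass to upper or lower limits.
\end{proof}

The Face Lemma does not require $B$ to contain whole faces. This lets us apply it directly to the members of a countable cover.

\begin{proof}[Proof of Theorem \ref{int:bounds}, part 1]
Let $B_1\subseteq B_2\subseteq\cdots$ be compact sets covering $B$. Let $S_j$ be the set of $x\in S\cap[-j,j]^n$ such that every $k$-face of the cube around $x$ contains a $k$-dimensional cube of side $1/j$ lying in $B_j$. By Baire's theorem, each face has a nonempty relatively open subset contained in some $B_j$. A cube has finitely many faces, so $S=\bigcup_jS_j$.

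Round the pair $B_j,S_j$ at a scale $\delta<1/j$. Each $k$-face of a rounded cube contains a $k$-dimensional cube of side $1/(j\delta)$ whose lattice points all lie in $\widetilde B_j$. The fixed coordinates of the face are integers, so there are at least $\lfloor1/(j\delta)\rfloor^k$ such points. By the Face Lemma,
\[
N_\delta(B_j)\gtrsim\lfloor1/(j\delta)\rfloor^kN_\delta(S_j)^\alpha.
\]
Thus $\ub(B_j)\ge k+\alpha\,\ub(S_j)$ whenever $S_j$ is nonempty. By \eqref{packing},
\[
\sup_j\ub(B_j)\ge k+\alpha\dim_P(S),
\]
and we finish by taking the infimum over all such covers of $B$.
\end{proof}

\section{Packing Constructions}\label{sec:packcon}

Each of the $2n$ numbers $x_i\pm r$ will be given an equal share of the binary digits of $r$, and these digits will be chosen to cancel those of $x_i$. The digits are shared out in long runs, so that carries do not affect the dimension. For integers $m\ge0$, write $G_m=[0,1)^n\cap2^{-m}\Z^n$.

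\begin{lem}[Digit Lemma]\label{digit}
For every $t\in(0,1]$ there are compact sets $T\subseteq[0,1]$ and $A\subseteq[-4,4]$ and a function $r:T^n\to[1,3]$ such that
\begin{enumerate}
\item $\dim_B(T^n)=\dim_P(T^n)=nt$ and $\ub(A)\le\frac{2n-1}{2n}t$;
\item $x_i\pm r(x)\in A$ for all $x\in T^n$ and $1\le i\le n$;
\item if $t=1$, then $T=[0,1]$, and $r(x)\in2^{-m}\Z$ for all $x\in G_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subseteq[0,1)$ be a finite union of intervals, of total length $|J|$. Let $E(J)$ be the set of integers $j\ge1$ for which the fractional part of $\sqrt j$ lies in $J$. Between $q^2$ and $(q+1)^2$, an interval of length $a$ contributes to $E(J)$ one run of $2qa+O(1)$ consecutive integers. So $E(J)\cap[1,m]$ has $|J|m+O(\sqrt m)$ elements, arranged in $O(\sqrt m)$ runs. Consider the compact set
\[
K(J)=\Bigl\{\sum_{j\in E(J)}d_j2^{-j}:d_j\in\{0,\pm1,\pm2\}\Bigr\}.
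\]
The part of the sum coming from a run of length $l$ takes at most $4\cdot2^l$ values, and the part with $j>m$ has absolute value at most $2^{1-m}$. Hence $N_{2^{-m}}(K(J))\le2^{|J|m+O(\sqrt m)}$, and so
\begin{equation}\label{Kdim}
\ub(K(J))\le|J|.
\end{equation}

Now let $J=[0,t)$, and let $T\subseteq K(J)$ consist of the sums with all $d_j\in\{0,1\}$. Then $\ub(T^n)\le nt$. Choosing all digits by independent fair coin tosses defines a probability measure on $T^n$. A $2^{-m}$-cell leaves at most two possibilities for the string of digits with $j\le m$ in each coordinate, so its measure is at most $2^{-ntm+O(\sqrt m)}$. Every set of positive outer measure therefore has lower box-counting dimension at least $nt$. This applies to $T^n$ and to some member of any countable cover of it, so $\dim_B(T^n)=\dim_P(T^n)=nt$.

Cut $J$ into $2n$ intervals $J_{i,\sigma}$ of equal length, indexed by $1\le i\le n$ and $\sigma=\pm1$. Given $x\in T^n$, write $x_i=\sum_{j\in E(J)}x_{i,j}2^{-j}$ with $x_{i,j}\in\{0,1\}$, using a terminating expansion when there is one. Define
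\[
r(x)=2+\sum_{j\in E(J)}r_j2^{-j},\qquad\text{where }r_j=-\sigma x_{i,j}\text{ for }j\in E(J_{i,\sigma}).
\]
The digits $x_{i,j}+\sigma r_j$ vanish for $j\in E(J_{i,\sigma})$, so
\[
x_i+\sigma r(x)\in2\sigma+K(J\setminus J_{i,\sigma}).
\]
Let $A$ be the union of the $2n$ sets on the right. Then (2) holds, and \eqref{Kdim} completes the proof of (1). If $t=1$, then $E(J)$ contains every positive integer, and for $x\in G_m$ we have $r_j=0$ when $j>m$. This gives (3).
\end{proof}

For a compact set $A\subseteq\R$, define the compact set
\[
\Gamma(A)=\{y\in[-4,4]^n:\text{at least $n-k$ coordinates of $y$ lie in $A$}\}.
\]
It contains the $k$-skeleton of the cube of radius $r\le3$ around $x\in[0,1]^n$ whenever all the numbers $x_i\pm r$ lie in $A$. Counting cells one coordinate at a time gives
\begin{equation}\label{Gamma}
N_\delta(\Gamma(A))\lesssim\delta^{-k}N_\delta(A)^{n-k}\qquad(0<\delta\le1).
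\end{equation}

\begin{thm}[Theorem \ref{int:con}, part 1]\label{packcon}
For every $s\in[0,n]$ there are compact sets $B,S\subseteq\R^n$ such that $B$ surrounds $S$ and
\[
\dim_P(S)=\dim_B(S)=s,\qquad\dim_P(B)=\ub(B)=k+\alpha s.
\]
\end{thm}

\begin{proof}
For $s=0$, take one point and one skeleton. Otherwise apply the Digit Lemma with $t=s/n$, and take $S=T^n$ and $B=\Gamma(A)$. By \eqref{Gamma} we have $\dim_P(B)\le\ub(B)\le k+\alpha s$, and Theorem \ref{int:bounds} forces equality.
\end{proof}

\section{Box-counting Constructions}\label{sec:boxcon}

The remaining examples are made of shrinking finite parts of the example with $t=1$.

\begin{thm}[Theorem \ref{int:con}, part 2]\label{boxcon}
For every $s\in[0,n]$ there are compact sets $B,S\subseteq\R^n$ such that $B$ surrounds $S$, $\dim_B(S)=s$, and $\dim_B(B)=\max\{k,\beta s\}$.
\end{thm}

\begin{proof}
Put $b=\max\{k,\beta s\}$. By Theorem \ref{int:bounds} it is enough to arrange that $\dim_B(S)=s$ and $\ub(B)\le b$. If $s=0$ or $s=n$, then $b=k+\alpha s$ and Theorem \ref{packcon} applies. So assume that $\tau=s/n$ lies in $(0,1)$.

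Take $A$ from the Digit Lemma with $t=1$. Put $A_m=A\cap2^{-m}\Z$ and $\rho_m=2^{-m(1-\tau)/\tau}$, and define
\[
S=\bigcup_{m\ge0}\rho_mG_m,\qquad B=\{0\}\cup\bigcup_{m\ge0}\rho_m\Gamma(A_m).
\]
Both sets are compact, since they contain the origin and their pieces shrink to it. By parts (2) and (3) of the lemma, $\Gamma(A_m)$ surrounds $G_m$, so $B$ surrounds $S$.

Let $0<\delta<1/2$. The set $\rho_mG_m$ consists of $2^{mn}$ points of $2^{-m/\tau}\Z^n$. Taking the largest $m$ with $2^{-m/\tau}\ge\delta$ shows that $N_\delta(S)\gtrsim\delta^{-s}$.

We turn to the upper bounds. The pieces with $\rho_m<\delta$ lie in $[-4\delta,4\delta]^n$, which meets $O(1)$ of the $\delta$-cells. There are $O(\log(1/\delta))$ other indices $m$. Fix one, and put $u=\rho_m/\delta$ and $v=\min\{u,2^m\}$. Then
\begin{equation}\label{scales}
(u/v)\cdot v^{1/\tau}=u\,v^{(1-\tau)/\tau}\le u/\rho_m=1/\delta,
\end{equation}
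and both factors on the left are at least $1$. In particular $v\le\delta^{-\tau}$, so
\[
N_\delta(\rho_mG_m)=N_{1/u}(G_m)\lesssim v^n\le\delta^{-s}.
\]
Next, $N_{1/u}(A_m)\le N_{1/v}(A)$, because $A_m\subseteq A$ and $|A_m|\le N_{2^{-m}}(A)$. Since $(n-k)\,\ub(A)\le n\alpha$, it follows from \eqref{Gamma} that for every fixed $\varepsilon>0$,
\[
N_\delta(\rho_m\Gamma(A_m))\lesssim u^kN_{1/v}(A)^{n-k}=O\bigl(u^kv^{n\alpha}\delta^{-\varepsilon}\bigr).
\]
Finally, $k+n\alpha=\beta s/\tau$, so \eqref{scales} gives
\[
u^kv^{n\alpha}=(u/v)^k\,(v^{1/\tau})^{\beta s}\le\delta^{-b}.
\]
Summing over $m$, we get $N_\delta(S)=O(\delta^{-s}\log(1/\delta))$ and $N_\delta(B)=O(\delta^{-b-\varepsilon}\log(1/\delta))$. Hence $\dim_B(S)=s$ and $\ub(B)\le b$.
\end{proof}

\end{document}
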